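\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cm}{\mathcal M}
\newcommand{\ct}{\mathcal T}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\oprev}{^{\mathrm{op,rev}}}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\xr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\ld}[1]{{}^{\bot}#1}
\newcommand{\cnd}[1]{\textup{(#1)}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
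\newtheorem{construction}[proposition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Antipodes and Hopf modules on arbitrary map-monoidales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm and Lack proved the equivalence of nine Hopf-like conditions on a
monoidal comonad, assuming that the underlying map-monoidale $M$ is naturally
Frobenius and well-pointed and that idempotent 2-cells split. We show that on
every map-monoidale, in every monoidal bicategory $\mathcal M$, the existence of
an antipode is equivalent to the invertibility of the Galois maps, and to the
fundamental theorem of Hopf modules up to retracts. Here modules are taken in
$\mathcal M(M^2,M)$; for well-pointed $M$ they may be taken in
$\mathcal M(M,M)$. All nine conditions are equivalent for all monoidal comonads
precisely when a specified one of the two Frobenius 2-cells is invertible. We
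also determine which implications survive when the original hypotheses are
dropped, and show that in general the duoidal category $\mathcal M(M,M)$ does
not determine which of its bimonoids have antipodes.
\end{abstract}

\maketitle

\section{Introduction}

Whether a bialgebra over a field has an antipode can be decided in several ways:
by the invertibility of a fusion map, by a Galois property, or by the validity
of the fundamental theorem of Hopf modules. Bialgebras make sense in any
{\em duoidal category} \cite{AM}, and so do the last two properties. The relation
between these two was worked out, under assumptions on the duoidal category, by
B\"ohm, Chen and Zhang \cite{BCZ}; see also \cite{AC,MW}. To speak of antipodes
one needs additional structure.

Such structure was found by B\"ohm and Lack \cite{BL}. For a map-monoidale
$(M,m,u)$ in a monoidal bicategory $\cm$, the category $\cm(M,M)$ is duoidal
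\cite{Street}, and its bimonoids are the monoidal comonads $a$ on $M$. An
antipode in the sense of \cite{BL} is a 2-cell from $a$ to a certain transpose
$a^-$, subject to two equations. Their main result \cite[Theorem~7.16]{BL} says
that its existence is equivalent to eight other conditions. These concern the
Hopf and co-Hopf maps (cf.\ \cite{BLV,CLS}), the Galois and co-Galois maps, and
the fundamental theorem of Hopf modules and its dual. There are three
hypotheses:
\begin{itemize}
\item $M$ is {\em naturally Frobenius}: both mates
$\pi\colon m1.1m^*\to m^*.m$ and $\pi'\colon 1m.m^*1\to m^*.m$ of the
associativity constraint are invertible;
\item $M$ is {\em well-pointed}: for some $v\colon I\to M$, composition with
$v1$ is a conservative functor $\cm(M^2,M)\to\cm(M,M)$;
\item idempotent 2-cells split in $\cm$.
\end{itemize}

More recently, following a proposal of B\"ohm, Ardizzoni, Bottegoni, Cigoli and
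Sciandra \cite{ABCS} axiomatized the operation $(-)^-$ as a {\em reversion} on a
duoidal category, and showed in that setting that an antipode makes the Galois
and co-Galois maps invertible. Two older results suggest that the Frobenius
hypothesis is too strong. The left antipodes of Brugui\`eres and Virelizier
\cite{BV} require duals on one side only. And L\'opez Franco \cite{LF} showed that
one-sided autonomy of $M$ is itself equivalent to a theorem of Hopf modules.

In this paper we remove the Frobenius hypothesis from the central part of the
theorem, and find the exact role of each of the three hypotheses. The antipode
axioms of \cite{BL} are meaningful for every map-monoidale, and we use them
unchanged. Modules and comodules are allowed to lie in $\cm(XM,YM)$, for objects
$X$ and $Y$ which we call {\em parameters}. In Theorem~\ref{thm:summary} we
prove that, for a monoidal comonad $a$ on {\em any} map-monoidale in {\em any}
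monoidal bicategory, the following are equivalent:
\begin{itemize}
\item $a$ has an antipode;
\item the Hopf map of $a$ and the 2-cell $a1.\pi.a1$ are invertible;
\item the co-Hopf map of $a$ and the 2-cell $1a.\pi.1a$ are invertible;
\item the Galois maps of all $a$-modules in $\cm(M^2,M)$ are invertible;
\item the fundamental theorem of Hopf modules holds in $\cm(M^2,M)$ up to
retracts.
\end{itemize}
If $M$ is well-pointed, then $\cm(M^2,M)$ can be replaced by $\cm(M,M)$. If
idempotents split, then the words ``up to retracts'' can be omitted. In either
category of modules, the nine conditions of \cite{BL} are equivalent for all $a$
if and only if $\pi$ is invertible; the 2-cell $\pi'$ plays no role. This contains
\cite[Theorem~7.16]{BL}, while the theorem of Hopf modules of \cite{LF}
corresponds to the identity comonad (Remark~\ref{rem:LF}).

Our main tool is a variant of the transform of \cite[Section~6]{BL}. It is built
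from a monad on the object $M^2$, and it uses no duality for $M$. The step from
Galois maps to Hopf modules follows the strategy of \cite{BCZ}, combined with an
observation of Chen \cite{Chen} on separable functors.

The final section shows that these results are sharp. For modules in
$\cm(M,M)$, Theorem~\ref{thm:summary} accounts for all valid implications
between two of the nine conditions, whether one drops the Frobenius hypothesis,
well-pointedness, or both (Theorem~\ref{thm:sharp}). Moreover, the use of
parameters cannot be avoided by a better choice of conditions in the duoidal
category. We exhibit two naturally Frobenius map-monoidales, and an isomorphism
between their duoidal categories, under which a bimonoid with an antipode
corresponds to a bimonoid without one (Theorem~\ref{thm:not-invariant}).

\section{Map-monoidales and modules with parameters}

\subsection{Map-monoidales}

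Our notation is that of \cite{BL}. By \cite{GPS} we may treat the monoidal
bicategory $\cm$ as a Gray monoid, with unit object $I$. The tensor product is
written as juxtaposition, and binds more tightly than the composition $g.f$. An
identity 1-cell is denoted by $1$ or by the name of its object. Vertical
composition of 2-cells is written $\cdot$, and labels on arrows often omit the
whiskering. If $f$ has a right adjoint $f^*$, the unit and counit are $\eta_f$
and $\epsilon_f$.

Throughout, $(M,m,u)$ is a {\em map-monoidale}: a pseudomonoid whose
multiplication $m\colon M^2\to M$ and unit $u\colon I\to M$ have right adjoints.
The mates of its constraints make $(M,m^*,u^*)$ a pseudocomonoid. We suppress the
constraints of these two structures and the interchange isomorphisms of $\cm$.

Put $\ell=u1$ and $r=1u$. These are 1-cells $M\to M^2$, with right adjoints
$\ell^*=u^*1$ and $r^*=1u^*$. For $z\in\{\ell,r\}$ our convention identifies the
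composite adjunction $m.z\dashv z^*.m^*$ with the identity adjunction. Hence
\begin{equation}\label{eq:units}
\eta_m.z=\epsilon_z.m^*\colon z\to m^*,\qquad
z^*.\eta_m=m.\epsilon_z\colon z^*\to m.
\end{equation}
Indeed, under $m\dashv m^*$ each left hand side transposes to the identity, and
each right hand side to the counit $\epsilon_m\cdot(m.\epsilon_z.m^*)$ of the
composite adjunction.

We call $M$ {\em semi-Frobenius} if the 2-cell
\begin{equation}\label{eq:pi}
\pi\colon\ m1.1m^*\xr{\eta_m}m^*.m.m1.1m^*\cong m^*.m.1m.1m^*
\xr{1\epsilon_m}m^*.m
\end{equation}
is invertible. This is not assumed unless we say so.

\subsection{The duoidal category and its actions}

Write $\cd=\cm(M,M)$. For a pair of objects $(X,Y)$, the {\em parameters}, write
$\ca=\cm(XM,YM)$. For $w\in\ca$ and $f\in\cd$ put
\[
w\circ f=Yf.w,\qquad w\bullet f=Ym.wf.Xm^*,\qquad
\ov w=w1.Xm^*\colon XM\to YM^2 .
\]
Note that $Yr^*.\ov w=w$. Inserting $Y\eta_m$ between $wy$ and $Yxz$ gives
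\[
\xi\colon(w\circ x)\bullet(y\circ z)\to(w\bullet y)\circ(x\bullet z)
\qquad(w\in\ca;\ x,y,z\in\cd).
\]
For $X=Y=I$ this is the duoidal structure of $\cd$ \cite[Section~3.3]{BL}. The
units for $\circ$ and $\bullet$ are $i=1_M$ and $j=u.u^*$, and the other
structure maps are $\epsilon_m\colon i\bullet i\to i$,
$\xi^0=u.\eta_u.u^*\colon j\to j\circ j$ and $\epsilon_u\colon j\to i$.

In general, $\circ$ and $\bullet$ are right actions of the two monoidal
structures of $\cd$ on $\ca$. The two associativity axioms and the two right unit
axioms for $\xi$ remain true when the leftmost variable lies in $\ca$. Indeed,
they are equations between ways of inserting units and counits of $m\dashv m^*$
and $u\dashv u^*$, and these never touch the factors $X$ and $Y$.

We call $(X,Y)$ a {\em test pair} if the functors
\[
\cm(M^2,M)\to\ca,\qquad h\mapsto Yh.\ov w\qquad(w\in\ca)
\]
jointly reflect isomorphisms.

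\begin{example}\label{ex:test}
The pair $(M,I)$ is always a test pair, because $\ov{r^*}=1u^*1.1m^*$ is the
identity on $M^2$. If $M$ is well-pointed by $v\colon I\to M$, then $(I,I)$ is a
test pair, because $\ov{v.u^*}=v1$. If $M$ has a dual $M^\vee$, with unit
$n\colon I\to M^\vee M$, then $(I,M^\vee)$ is a test pair, because
$\ov{n.u^*}=n1$ and $h\mapsto M^\vee h.n1$ is an equivalence.
\end{example}

\subsection{Monoidal comonads}

From now on $a$ is a monoidal comonad on $M$. Thus it is a bimonoid in $\cd$,
with structure maps $\mu\colon a\bullet a\to a$, $\eta\colon j\to a$,
$\delta\colon a\to a\circ a$ and $\epsilon\colon a\to i$. Both $i$ and $j$ are
examples. The 2-cells $\mu$ and $\eta$ have mates
\[
a_2\colon m.aa\to a.m,\quad a_0\colon u\to a.u,\quad
a^2\colon aa.m^*\to m^*.a,\quad a^0\colon u^*\to u^*.a .
\]
The {\em Hopf map} and the {\em co-Hopf map} of $a$ are
\[
\hat\beta\colon m.aa\xr{\delta a}m.aa.a1\xr{a_2}a.m.a1,\qquad
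\hat\zeta\colon aa.m^*\xr{a\delta}1a.aa.m^*\xr{a^2}1a.m^*.a .
\]

\subsection{Duality}\label{sec:duality}

Reversing both the 1-cells and the tensor product of $\cm$ gives a monoidal
bicategory $\cm\oprev$. In it, $M^*=(M,m^*,u^*)$ is a map-monoidale, and $a$ is a
monoidal comonad on $M^*$ \cite[Sections~3.2 and~3.4]{BL}. Passing from $M$ to
$M^*$ exchanges $\ell$ with $r^*$, $r$ with $\ell^*$, and $\hat\beta$ with
$\hat\zeta$. It fixes $\pi$, since the associativity constraint of $M^*$ is a mate
of that of $M$. So it exchanges $1a.\pi.1a$ with $a1.\pi.a1$.

\subsection{Modules}

A {\em module} is an object $q\in\ca$ with an associative unital action
$\gamma\colon q\bullet a\to q$. Modules form a category $\ca_a$. In terms of the
mate $q^2\colon qa.Xm^*\to Ym^*.q$ of $\gamma$, associativity says that the
composites
\begin{equation}\label{eq:module-assoc}
\begin{gathered}
qaa.X1m^*.Xm^*\xr{qa^2}Y1m^*.qa.Xm^*\xr{q^2}Y1m^*.Ym^*.q,\\
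qaa.Xm^*1.Xm^*\xr{q^2a}Ym^*1.qa.Xm^*\xr{q^2}Ym^*1.Ym^*.q
\end{gathered}
\end{equation}
agree, and unitality says that
\begin{equation}\label{eq:module-unit}
q=qu^*.Xm^*\xr{qa^0}Yr^*.qa.Xm^*\xr{q^2}Yr^*.Ym^*.q=q
\end{equation}
is the identity. The {\em Galois maps} of $q$, for $x\in\cd$, are
\[
\beta_{q,x}\colon(q\circ x)\bullet a\xr{1\bullet\delta}
(q\circ x)\bullet(a\circ a)\xr{\xi}(q\bullet a)\circ(x\bullet a)
\xr{\gamma\circ1}q\circ(x\bullet a).
\]
They all arise from the single 2-cell
\[
\tilde\beta_q\colon qa.Xm^*\xr{q\delta}Y1a.qa.Xm^*\xr{q^2}Y1a.Ym^*.q .
\]
Namely, by the definitions of $\xi$ and $q^2$,
\begin{equation}\label{eq:beta-tilde}
\beta_{q,x}=Ym.Yx1.\tilde\beta_q,\qquad\text{and so}\qquad
\beta_{q,j}=Y\ell^*.\tilde\beta_q .
\end{equation}

Let $t=r^*\bullet a=m.1a$ be the free module on $r^*$, with parameters $(M,I)$.

\begin{lemma}\label{lem:modules}
\leavevmode
\begin{enumerate}[\upshape(1)]
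\item For the regular module $a\in\cd$, we have $\tilde\beta_a=\hat\zeta$.
\item If $q$ is a module with parameters $(X,Y)$, then $q'=Ym^*.q$ is a module
with parameters $(X,YM)$, and $\beta_{q',j}=\tilde\beta_q$.
\item $\tilde\beta_t=(1a.\pi.1a)\cdot(m1.1\hat\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds by definition. For (2), define $(q')^2$ as
\[
q'a.Xm^*=Ym^*1.qa.Xm^*\xr{q^2}Ym^*1.Ym^*.q\cong Y1m^*.q'.
\]
The axioms for $q'$ are obtained by composing \eqref{eq:module-assoc} with
$Ym^*11$ and \eqref{eq:module-unit} with $Ym^*$, using coherence for the
pseudocomonoid $M$. By construction $\tilde\beta_{q'}=Ym^*1.\tilde\beta_q$. So
\eqref{eq:beta-tilde} gives
$\beta_{q',j}=Y1u^*1.Ym^*1.\tilde\beta_q=\tilde\beta_q$.

For (3), the action on $t$ is
$m.m1.1aa.1m^*\cong m.1m.1aa.1m^*\xr{1\mu}m.1a$. Since
$\mu=(\epsilon_m.a)\cdot(m.a^2)$, its mate $t^2$ is
\[
m1.1aa.1m^*\xr{\eta_m}m^*.m.1m.1aa.1m^*\xr{1a^2}m^*.m.1m.1m^*.1a
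\xr{1\epsilon_m}m^*.m.1a,
\]
where the first arrow includes the associativity constraint. Applying $1a^2$
first, and comparing with \eqref{eq:pi}, we get $t^2=(\pi.1a)\cdot(m1.1a^2)$. Now
compose with the 1-cell $1a$, and precede the result by
$t\delta.1m^*=m1.1a\delta.1m^*$.
\end{proof}

\subsection{Comodules and Hopf modules}\label{sec:hopfmod}

A {\em comodule} is an object $p\in\ca$ with a coassociative counital coaction
$\rho\colon p\to p\circ a$. Comodules form a category $\ca^a$. The
{\em co-Galois maps} of $p$, for $x\in\cd$, are
\[
\zeta_{p,x}\colon p\bullet(x\circ a)\xr{\rho\bullet1}
(p\circ a)\bullet(x\circ a)\xr{\xi}(p\bullet x)\circ(a\bullet a)
\xr{1\circ\mu}(p\bullet x)\circ a .
\]
The last two arrows compose to $Ya_2.px.Xm^*$. Hence for a cofree comodule
\begin{equation}\label{eq:zeta-cofree}
\zeta_{w\circ a,x}=Y\hat\beta.Y1x.\ov w .
\end{equation}

As in \cite[Section~2.1]{BCZ}, the bimonoid axioms and the axioms for $\xi$ make
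\[
\lambda_w\colon(w\circ a)\bullet a\xr{1\bullet\delta}
(w\circ a)\bullet(a\circ a)\xr{\xi}(w\bullet a)\circ(a\bullet a)
\xr{1\circ\mu}(w\bullet a)\circ a
\]
a mixed distributive law on $\ca$. So $-\circ a$ lifts to a comonad on $\ca_a$,
and $-\bullet a$ lifts to a monad on $\ca^a$. These have the same
Eilenberg--Moore category $\ca^a_a$, the category of {\em Hopf modules}. By
naturality of $\xi$ and the unit and counit laws of $a$,
\begin{equation}\label{eq:via-lambda}
\beta_{q,j}=(\gamma\circ a)\cdot\lambda_q\cdot((q\circ\eta)\bullet a),\qquad
\zeta_{p,i}=((p\bullet\epsilon)\circ a)\cdot\lambda_p\cdot(\rho\bullet a).
\end{equation}

A $j$-comodule becomes an $a$-comodule via $\eta$, and an $i$-module becomes an
$a$-module via $\epsilon$. Taking free algebras for the lifted monad, and cofree
coalgebras for the lifted comonad, we obtain functors
\[
K\colon\ca^j\to\ca^a_a,\quad p\mapsto p\bullet a,\qquad\qquad
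K'\colon\ca_i\to\ca^a_a,\quad q\mapsto q\circ a .
\]
For $X=Y=I$ these are the functors of the {\em fundamental theorem of Hopf
modules} and of its {\em dual} in \cite[Section~7.4]{BL}.

\section{Transforms}

In this section we construct a category with two objects, in which an antipode
is the inverse of a distinguished morphism $\iota$. Each module will give a
functor on this category which takes $\iota$ to a Galois map.

\subsection{A monad on \texorpdfstring{$M^2$}{the square of M}}

For $f\in\cd$ put $s_f=m1.1f1.1m^*\colon M^2\to M^2$. The constraints of $M$ give
isomorphisms $s_j\cong1$ and
\begin{align*}
s_g.s_f&=m1.m11.1fg1.11m^*.1m^*\cong m1.1m1.1fg1.1m^*1.1m^*=s_{f\bullet g},\\
Ys_f.\ov w&=Ym1.wf1.X1m^*.Xm^*\cong Ym1.wf1.Xm^*1.Xm^*=\ov{w\bullet f}.
\end{align*}
These are associative and unital. Indeed, each of the required diagrams consists
of a coherence diagram for $(m,u)$ to the left of the variable 1-cells, and one
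for $(m^*,u^*)$ to their right.

Consequently $\mu$ and $\eta$ make $s=s_a$ a monad on $M^2$. For every module $q$,
the 1-cell $\ov q$ carries the action
\[
Ys.\ov q\cong\ov{q\bullet a}\xr{\ov\gamma}\ov q
\]
of the monad $Ys$. For a free module $q=w\bullet a$ this is the free action on
$Ys.\ov w$. In particular $\ov t$ is $s$, acted on by multiplication.

The unit and counit constraints give $s_f.\ell=\ov f$ and $r^*.s_f=m.1f$. Hence,
naturally in $f$,
\begin{equation}\label{eq:corners}
\begin{aligned}
r^*.s_f.\ell&=f,&\qquad \ell^*.s_f.\ell&=(f\circ j)\bullet i,\\
\ell^*.s_f.r&=f^-,&\qquad r^*.s_f.r&=i\bullet(j\circ f).
\end{aligned}
\end{equation}
Here $f^-=u^*1.m1.1f1.1m^*.1u$ is defined by the same formula as in
\cite[Section~4.3]{BL}. In our generality $(-)^-$ need not be an equivalence.

\begin{construction}
The category $\ct$ has objects $\ell$ and $r$. A morphism $y\to z$ is a 2-cell
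$a\to z^*.s.y$. The composite $\tau'*\tau$ of $\tau\colon y\to z$ and
$\tau'\colon z\to z'$ is
\[
a\xr{\delta}a.a\xr{\tau'.\tau}z'^*.s.z.z^*.s.y\xr{\epsilon_z}z'^*.s.s.y
\xr{\mu}z'^*.s.y,
\]
and the identity on $y$ is
$a\xr{\epsilon}1\xr{\eta_y}y^*.y\xr{\eta}y^*.s.y$. The category axioms follow
from the comonad laws for $a$, the monad laws for $s$ and the triangle
identities. Let $\iota\colon\ell\to r$ be the morphism given by the
identification $a=r^*.s.\ell$.

Let $k\colon Z\to YM^2$ be a 1-cell with an action $\nu\colon Ys.k\to k$ of the
monad $Ys$. For $\tau\colon y\to z$ in $\ct$, write
$\tau^\flat\colon a.y^*\to z^*.s$ for its mate, and put
\[
\tau_k\colon Ya.Yy^*.k\xr{\delta}Ya.Ya.Yy^*.k\xr{\tau^\flat}Ya.Yz^*.Ys.k
\xr{\nu}Ya.Yz^*.k .
\]
\end{construction}

\begin{proposition}\label{prop:transform}
For each $(k,\nu)$, the assignment $\tau\mapsto\tau_k$ is a functor
$\ct\to\cm(Z,YM)$. For $Y=I$ and $k=s$, this functor reflects isomorphisms.
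\end{proposition}

\begin{proof}
The mate of $\tau'*\tau$ is
\[
a.y^*\xr{\delta}a.a.y^*\xr{\tau^\flat}a.z^*.s\xr{\tau'^\flat}z'^*.s.s
\xr{\mu}z'^*.s .
\]
So $(\tau'*\tau)_k=\tau'_k\cdot\tau_k$, by coassociativity of $\delta$ and
associativity of $\nu$. The mate of the identity on $y$ is
$a.y^*\xr{\epsilon}y^*\xr{\eta}y^*.s$. So identities are preserved, by
counitality of $\delta$ and unitality of $\nu$.

On $\cm(M^2,M)$, the comonad $a.(-)$ commutes with the monad $(-).s$. Each
$a.y^*.s$ is a mixed algebra for them, which is both free over $a.y^*$ and cofree
over $y^*.s$. Thus morphisms of mixed algebras $a.y^*.s\to a.z^*.s$ correspond
bijectively to 2-cells $a.y^*\to z^*.s$, and the morphism corresponding to
$\tau^\flat$ is $\tau_s$. In other words, $\tau\mapsto\tau_s$ is a fully faithful
functor into the category of mixed algebras. The forgetful functor from that
category reflects isomorphisms.
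\end{proof}

\begin{proposition}\label{prop:iota}
For all parameters and every module $q$, we have $\iota_{\ov q}=\beta_{q,j}$.
\end{proposition}

\begin{proof}
By \eqref{eq:units}, the 2-cell $\iota^\flat\colon a.\ell^*\to r^*.s=m.1a$ is
\[
m.1a.\epsilon_\ell=m.\epsilon_\ell.1a=\ell^*.\eta_m.1a .
\]
Composing the action on $\ov q$ with $Yr^*$ gives $\gamma$. Hence the last two
arrows in the definition of $\iota_{\ov q}$ are obtained by applying $Ya$ to
\[
Y\ell^*.qa.Xm^*\xr{\eta_m}Y\ell^*.Ym^*.(q\bullet a)\xr{\gamma}Y\ell^*.Ym^*.q ,
\]
which is $Y\ell^*.q^2$. So $\iota_{\ov q}=Y\ell^*.\tilde\beta_q=\beta_{q,j}$.
\end{proof}

\subsection{The antipode axioms}

For $f,g\in\cd$, the 2-cell $\phi_{f,g}$ of \cite[Section~4.5]{BL} is
\[
f\circ g^-=\ell^*.s_g.f1.r\xr{\eta_m.r}\ell^*.s_g.f1.m^*
\cong\ell^*.\ov{f\bullet g}=((f\bullet g)\circ j)\bullet i .
\]
It involves no inverse of $\pi$ or $\pi'$. The same construction for $M^*$ gives
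$\psi_{f,g}\colon f^-\circ g\to i\bullet(j\circ(f\bullet g))$. As in
\cite[Theorem~7.2]{BL}, an {\em antipode} is a 2-cell $\sigma\colon a\to a^-$ such
that
\begin{align}
((\mu\circ j)\bullet i)\cdot\phi_{a,a}\cdot(a\circ\sigma)\cdot\delta
&=((\eta\circ j)\bullet i)\cdot(\xi^0\bullet i)\cdot\epsilon,\label{eq:ant1}\\
(i\bullet(j\circ\mu))\cdot\psi_{a,a}\cdot(\sigma\circ a)\cdot\delta
&=(i\bullet(j\circ\eta))\cdot(i\bullet\xi^0)\cdot\epsilon.\label{eq:ant2}
\end{align}
Passing to $M^*$ fixes $a^-$ and exchanges the two equations. So the existence of
an antipode is a self-dual condition.

\begin{proposition}\label{prop:antipode}
A 2-cell $\sigma\colon a\to a^-=\ell^*.s.r$ is an antipode if and only if it is
inverse to $\iota$ in $\ct$. In particular, $a$ has at most one antipode.
\end{proposition}

\begin{proof}
By \eqref{eq:units},
\[
\epsilon_r.s_f.\ell=\epsilon_r.f1.m^*=f1.\epsilon_r.m^*=f1.\eta_m.r .
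\]
So under \eqref{eq:corners} the 2-cell $\phi_{f,g}$ becomes
\[
\ell^*.s_g.r.r^*.s_f.\ell\xr{\epsilon_r}\ell^*.s_g.s_f.\ell
\cong\ell^*.s_{f\bullet g}.\ell .
\]
Thus the left hand side of \eqref{eq:ant1} is $\sigma*\iota$. Also
$\xi^0\bullet i=m.\ell.\eta_\ell.\ell^*.m^*=\eta_\ell$, so the right hand side is
the identity on $\ell$.

Passing to $M^*$ fixes the monad $s$. It replaces $\ct$ by its opposite, with the
names of the two objects exchanged, and fixes $\iota$. Hence \eqref{eq:ant2} says
that $\iota*\sigma$ is the identity on $r$.
\end{proof}

\section{Results}

The map-monoidale $M$ and the monoidal comonad $a$ remain arbitrary, as do the
parameters unless they are specified.

\subsection{Antipodes}

\begin{theorem}\label{thm:antipode}
The following conditions are equivalent:
\begin{enumerate}[\upshape(1)]
\item $a$ has an antipode;
\item $\beta_{q,x}$ is invertible for all parameters, all modules $q$ and all
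$x\in\cd$;
\item the single 2-cell $\beta_{t,j}$ is invertible;
\item $\hat\zeta$ and $1a.\pi.1a$ are invertible;
\item $\hat\beta$ and $a1.\pi.a1$ are invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then $\iota$ is invertible by Proposition~\ref{prop:antipode}. By
Propositions~\ref{prop:transform} and~\ref{prop:iota}, $\beta_{q,j}$ is invertible
for all parameters and all modules $q$. By Lemma~\ref{lem:modules}(2), so is
every $\tilde\beta_q$. Now (2) follows from \eqref{eq:beta-tilde}, and (4) follows
from parts (1) and (3) of Lemma~\ref{lem:modules}.

Clearly (2) implies (3). Also (4) implies (3), by Lemma~\ref{lem:modules}(3) and
\eqref{eq:beta-tilde}. Since $\ov t=s$, we have $\beta_{t,j}=\iota_s$. So (3)
implies that $\iota$ is invertible, by Proposition~\ref{prop:transform}, and this
gives (1).

Finally, the equivalence of (1) and (4) for $M^*$ is the equivalence of (1) and
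(5) for $M$, by Section~\ref{sec:duality}.
\end{proof}

\subsection{The Galois and co-Galois maps}

Every comodule is the equalizer of a pair of morphisms between cofree comodules,
and this equalizer is split in $\ca$. Hence a natural transformation between
functors which factor through the forgetful functor to $\ca$ is invertible as
soon as it is invertible at the cofree comodules. We use this in the next two
proofs. For $X=Y=I$ and well-pointed $M$, part (2) below is contained in
\cite[Theorem~7.10]{BL}.

\begin{proposition}\label{prop:test}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item If $(X,Y)$ is a test pair and $\beta_{q,j}$ is invertible for all
$q\in\ca_a$, then $a$ has an antipode.
\item If $\hat\beta$ is invertible, then so is every $\zeta_{p,x}$. If $(X,Y)$ is
a test pair and $\zeta_{p,i}$ is invertible for all $p\in\ca^a$, then $\hat\beta$
is invertible.
\end{enumerate}
\end{proposition}

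\begin{proof}
For $w\in\ca$, the action on $\ov{w\bullet a}=Ys.\ov w$ is free. So
Proposition~\ref{prop:iota} gives
$\beta_{w\bullet a,j}=Y\iota_s.\ov w=Y\beta_{t,j}.\ov w$. Under the hypotheses of
(1) it follows that $\beta_{t,j}$ is invertible, and Theorem~\ref{thm:antipode}
applies. Both assertions of (2) follow from \eqref{eq:zeta-cofree}.
\end{proof}

\begin{lemma}\label{lem:trivial-coaction}
If $p$ is a $j$-comodule, regarded as an $a$-comodule via $\eta$, then
$\zeta_{p,i}$ is invertible.
\end{lemma}

\begin{proof}
We may assume that $p=w\circ j=Yu.Yu^*.w$ is a cofree $j$-comodule. Its
$a$-coaction is then $Ya_0.Yu^*.w$. Therefore
$\zeta_{p,i}=Y\omega.Y\ell^*.\ov w$, where $\omega$ is
\[
m.ua\xr{a_0a}m.aa.u1\xr{a_2}a.m.u1 .
\]
By the unit axiom for the monoidal morphism $a$, this $\omega$ is a composite of
constraints.
\end{proof}

\subsection{The trivial comonads}

For monoidal comonads $b$ and $c$ on $M$, the functor
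$L^b_c\colon\ca^b\to\ca_c$, $p\mapsto p\bullet c$, has the right adjoint
$R^b_c\colon q\mapsto q\circ b$. The unit and counit are
\begin{equation}\label{eq:adjunction}
p\xr{\rho}p\circ b\xr{(p\bullet\eta)\circ b}(p\bullet c)\circ b,\qquad
(q\circ b)\bullet c\xr{(q\circ\epsilon)\bullet c}q\bullet c\xr{\gamma}q,
\end{equation}
where $\eta$ is the unit of $c$ and $\epsilon$ is the counit of $b$. Write
$\Phi=L^j_i\colon\ca^j\to\ca_i$. This is the functor $K$ of the monoidal comonad
$i$.

\begin{proposition}\label{prop:trivial}
The functor $\Phi$ is fully faithful. The monoidal comonad $i$ has an antipode if
and only if $M$ is semi-Frobenius, and in that case $\Phi$ is an equivalence.
\end{proposition}

\begin{proof}
For $a=j$ and for $a=i$, the distributive law $\lambda$ is the identity.
Comparing \eqref{eq:via-lambda} with \eqref{eq:adjunction}, we see that the unit
of $\Phi\dashv R^j_i$ is the co-Galois map $\zeta_{p,i}$ for $a=j$, and that its
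counit is the Galois map $\beta_{q,j}$ for $a=i$. The unit is invertible by
Lemma~\ref{lem:trivial-coaction}. The co-Hopf map of $i$ is an identity, so the
remaining claims follow from Theorem~\ref{thm:antipode}.
\end{proof}

\subsection{The fundamental theorems}

A functor is an {\em equivalence up to retracts} if it is fully faithful and
every object of its codomain is a retract of an object in its image. If
idempotents split in the domain, such a functor is an equivalence.

Let $L\colon\cc\to\cb$ have a right adjoint $R$, with unit $n$ and counit $e$. Let
$H$ be a comonad on $\cb$, and let $F\colon\cc\to\cb^H$ be a lifting of $L$, with
coactions $\rho_c\colon Lc\to HLc$. Then $\kappa=He\cdot\rho R\colon LR\to H$ is a
morphism of comonads, and $F$ is the comparison functor $\cc\to\cb^{LR}$ followed
by the functor induced by $\kappa$; see \cite[Section~1.1]{BCZ}. The next lemma is
essentially known, its second part being dual to part of
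\cite[Proposition~3.5]{Chen}. We include the short proof.

\begin{lemma}\label{lem:retracts}
If $F$ is an equivalence up to retracts, then $\kappa$ is invertible. The converse
holds if $n$ has a natural retraction.
\end{lemma}

\begin{proof}
Each $\kappa_b$ is a morphism from $FRb$ to the cofree coalgebra $Hb$, and
\[
\cc(c,Rb)\xr{F}\cb^H(Fc,FRb)\xr{\kappa_b}\cb^H(Fc,Hb)\cong\cb(Lc,b)
\]
is the adjunction bijection. If $F$ is an equivalence up to retracts, then
$\cb^H(-,\kappa_b)$ is therefore bijective at every $Fc$, hence at every object.
So $\kappa_b$ is invertible.

For the converse we may take $H=LR$ and $Fc=(Lc,Ln_c)$. Let $\nu\colon RL\to1$
satisfy $\nu\cdot n=1$. Then $F$ is faithful, since $f=\nu\cdot RLf\cdot n$ for
every morphism $f$ of $\cc$. It is full, since a coalgebra morphism
$g\colon Fc\to Fc'$ satisfies $L(\nu\cdot Rg\cdot n)=L\nu\cdot Ln\cdot g=g$.

Given a coalgebra $(b,\rho)$, put $f=\nu_{Rb}\cdot R\rho$ and $g=e_b\cdot Lf$.
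Coassociativity reads $LR\rho\cdot\rho=Ln_{Rb}\cdot\rho$. It gives
$Lf\cdot\rho=\rho$, so that $g\cdot\rho=1$. With naturality of $\nu$ it also gives
$R\rho\cdot f=n_{Rb}\cdot f$, so that
\[
\rho\cdot g=e_{LRb}\cdot L(R\rho\cdot f)=e_{LRb}\cdot Ln_{Rb}\cdot Lf=Lf .
\]
Both $\rho\colon(b,\rho)\to FRb$ and $\rho\cdot g=Lf$ are coalgebra morphisms, and
$H\rho$ is monic. Hence $g$ is a coalgebra morphism, and $(b,\rho)$ is a retract
of $FRb$.
\end{proof}

When $X=Y=I$ and idempotents split, parts (1) and (2) of the next theorem can
also be obtained from \cite[Section~1.1, Theorems~3.11 and~3.14]{BCZ} and
Proposition~\ref{prop:trivial}.

\begin{theorem}\label{thm:fundamental}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item $K$ is an equivalence up to retracts if and only if $\beta_{q,j}$ is
invertible for all $q\in\ca_a$.
\item If $K'$ is an equivalence up to retracts, then $\zeta_{p,i}$ is invertible
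for all $p\in\ca^a$. The converse holds if $M$ is semi-Frobenius.
\item $K\cong K'\Phi$.
\item If $K$ is an equivalence up to retracts, then $\zeta_{p,i}$ is invertible
for all $p\in\ca^a$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The functor $K$ lifts $L^j_a$ to the coalgebras of the comonad $-\circ a$ on
$\ca_a$. By \eqref{eq:adjunction}, naturality of $\lambda$ and the counit law for
$j$, the associated comonad morphism has components
$(\gamma\circ a)\cdot\lambda_q\cdot((q\circ\eta)\bullet a)$. By
\eqref{eq:via-lambda} these are the $\beta_{q,j}$. The unit of
$L^j_a\dashv R^j_a$, followed by $(p\bullet\epsilon)\circ j$, is the unit of
$\Phi\dashv R^j_i$. The latter is invertible by Proposition~\ref{prop:trivial}, so
the former has a natural retraction. Now apply Lemma~\ref{lem:retracts}.

(2) Dually, $K'$ lifts $R^a_i$ to the algebras of the monad $-\bullet a$ on
$\ca^a$, and the associated monad morphism has components $\zeta_{p,i}$. The
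counit of $L^a_i\dashv R^a_i$, preceded by $(q\circ\eta)\bullet i$, is the counit
of $\Phi\dashv R^j_i$. This is invertible if $M$ is semi-Frobenius. So the dual of
Lemma~\ref{lem:retracts} applies.

(3) By the description in (2), $\zeta_{p,i}\colon p\bullet a\to K'(p\bullet i)$ is
the morphism of Hopf modules which extends the unit $p\to R^a_iL^a_ip$ to the free
algebra on $p$. On $j$-comodules it is a natural transformation $K\to K'\Phi$,
which is invertible by Lemma~\ref{lem:trivial-coaction}.

(4) For $p\in\ca^a$ and $q\in\ca_i$, the bijections
\[
\ca_i(p\bullet i,q)\cong\ca^a(p,q\circ a)\cong\ca^a_a(p\bullet a,K'q)
\]
exhibit $\zeta_{p,i}$ as a universal arrow from $p\bullet a$ to $K'$. By
hypothesis the Hopf module $p\bullet a$ is a retract of $p'\bullet a$ for some
$j$-comodule $p'$. By universality, $\zeta_{p,i}$ is then a retract of
$\zeta_{p',i}$ in the category of arrows. The latter is invertible by
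Lemma~\ref{lem:trivial-coaction}, hence so is the former.
\end{proof}

\subsection{Summary}

Fix parameters $(X,Y)$ and consider the following conditions, lettered as in
\cite[Theorem~7.16]{BL}:
\begin{enumerate}[(a)]
\item $a$ has an antipode;
\item $\hat\beta$ is invertible;
\item $\hat\zeta$ is invertible;
\item $\beta_{q,x}$ is invertible for all $q\in\ca_a$ and $x\in\cd$;
\item $\beta_{q,j}$ is invertible for all $q\in\ca_a$;
\item $\zeta_{p,x}$ is invertible for all $p\in\ca^a$ and $x\in\cd$;
\item $\zeta_{p,i}$ is invertible for all $p\in\ca^a$;
\item $K\colon\ca^j\to\ca^a_a$ is an equivalence up to retracts;
\item $K'\colon\ca_i\to\ca^a_a$ is an equivalence up to retracts.
\end{enumerate}
If idempotents split in $\ca$, then they split in $\ca^j$ and $\ca_i$, and (h) and
(i) say that $K$ and $K'$ are equivalences.

\begin{theorem}\label{thm:summary}
Let $a$ be a monoidal comonad on a map-monoidale $M$ in a monoidal bicategory.
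\begin{enumerate}[\upshape(1)]
\item For any parameters,
\begin{gather*}
\cnd a\Rightarrow\cnd d\Rightarrow\cnd e\Leftrightarrow\cnd h\Rightarrow\cnd g,\\
\cnd a\Rightarrow\cnd b\Rightarrow\cnd f\Rightarrow\cnd g,\qquad
\cnd a\Rightarrow\cnd c,\qquad \cnd i\Rightarrow\cnd g.
\end{gather*}
Moreover, \cnd a is equivalent to \cnd b together with the invertibility of
$a1.\pi.a1$, and also to \cnd c together with the invertibility of $1a.\pi.1a$.
\item For a test pair,
\[
\cnd a\Leftrightarrow\cnd d\Leftrightarrow\cnd e\Leftrightarrow\cnd h
\qquad\text{and}\qquad
\cnd b\Leftrightarrow\cnd f\Leftrightarrow\cnd g.
\]
This applies always to $\ca=\cm(M^2,M)$, and to $\ca=\cm(M,M)$ if $M$ is
well-pointed.
\item If $M$ is semi-Frobenius then, for any parameters,
\[
\cnd a\Leftrightarrow\cnd b\Leftrightarrow\cnd c
\qquad\text{and}\qquad
\cnd e\Leftrightarrow\cnd g\Leftrightarrow\cnd h\Leftrightarrow\cnd i.
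\]
\item For a test pair, the following are equivalent: $M$ is semi-Frobenius; the
nine conditions are equivalent for every monoidal comonad on $M$; some monoidal
comonad on $M$ satisfies both \cnd h and \cnd i.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) combines Theorem~\ref{thm:antipode}, Proposition~\ref{prop:test}(2) and
Theorem~\ref{thm:fundamental}. For (2), add the implications
(e)$\Rightarrow$(a) and (g)$\Rightarrow$(b) of Proposition~\ref{prop:test}.

Suppose that $M$ is semi-Frobenius. Then (a), (b) and (c) are equivalent by (1).
Theorem~\ref{thm:fundamental}(2) gives (g)$\Leftrightarrow$(i). Since $\Phi$ is an
equivalence, Theorem~\ref{thm:fundamental}(3) gives (h)$\Leftrightarrow$(i). This
proves (3).

In (4), the first assertion implies the second by (2) and (3). The second implies
the third, because the identity comonad satisfies (b). Finally, suppose that $K$
and $K'$ are equivalences up to retracts for some $a$. For $q\in\ca_i$, the Hopf
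module $K'q$ is a retract of some $Kp\cong K'\Phi p$. As $K'$ is fully faithful,
$q$ is a retract of $\Phi p$. Thus $\Phi$ is an equivalence up to retracts; that
is, the identity comonad satisfies (h). By (2) it has an antipode, so $M$ is
semi-Frobenius by Proposition~\ref{prop:trivial}.
\end{proof}

\begin{remark}\label{rem:LF}
The category $\ca^j$ is equivalent to $\cm(XM,Y)$. Indeed, the comonad $-\circ j$
is induced by the left adjoint functor $g\mapsto Yu.g$ from $\cm(XM,Y)$ to $\ca$.
The unit of this adjunction is $Y\eta_u.g=g.X\eta_r$, and $\eta_r$ has the
retraction $m.\epsilon_r.r$. So the comparison functor is fully faithful by
Lemma~\ref{lem:retracts}. It is essentially surjective, because every
$j$-comodule $p\cong(p\bullet i)\circ j$ is cofree.

Now take $a=i$ and $X=I$, and work with $M^*$. Then $K$ becomes the functor
$g\mapsto m.1g$ from $\cm(Y,M)$ to the left $i$-modules in $\cm(MY,M)$. This is the
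functor in L\'opez Franco's theorem of Hopf modules \cite{LF}. It has a right
adjoint, so it is an equivalence as soon as it is one up to retracts. If $M$ has
a dual, then Example~\ref{ex:test} and Theorem~\ref{thm:summary} show that it is
an equivalence for all $Y$ exactly when $\pi$ is invertible.
\end{remark}

\section{Examples}

In this section $X=Y=I$, so that modules and comodules lie in the duoidal
category $\cd$, as they do in \cite{BL}.

\subsection{Monoidal categories}

A small monoidal category $M$ is a map-monoidale in the bicategory $\Prof$ of
profunctors \cite[Section~5.5]{BL}. Idempotent 2-cells split in $\Prof$. Moreover
$M$ is well-pointed by $v=\sum_{y}M(-,y)$, since $h.v1$ is the sum of the
profunctors obtained from $h$ by fixing its first input. So
Theorem~\ref{thm:summary}(2) applies to every small monoidal category. The
components of $\pi$ are the canonical maps
\begin{equation}\label{eq:pi-prof}
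\int^{z}M(p,x\ox z)\x M(z\ox q,y)\to M(p\ox q,x\ox y).
\end{equation}
If $x$ has a left dual $\ld x$, then $M(p,x\ox z)\cong M(\ld x\ox p,z)$, and
\eqref{eq:pi-prof} is bijective by the Yoneda lemma. Hence left duals alone
suffice for the equivalence of all nine conditions.

\begin{example}
Let $f\colon N\to M$ be a strong monoidal functor between small monoidal
categories, where $N$ has left duals and $M$ is arbitrary. Consider the monoidal
comonad $a=f.f^*$ in $\Prof$. Objects in the image of $f$ have left duals, so
$\pi.f1$ is invertible, and hence so is $a1.\pi.a1$. The Hopf map is
$f.\theta.f^*1$, where $\theta\colon m.1f^*\to f^*.m.f1$ has components
\[
\int^{n'}N(k,n\ox n')\x M(fn',y)\to M(fk,fn\ox y).
\]
These are bijections, since duality identifies both sides with
$M(f(\ld n)\ox fk,y)$. So $a$ has an antipode and satisfies the fundamental theorem
of Hopf modules, although $M$ need not have duals on either side.
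\end{example}

\begin{example}\label{ex:words}
Let $M$ be a monoid, seen as a discrete monoidal category. A submonoid $H$ gives a
monoidal comonad $a$, where $a(y,x)$ is a singleton if $x=y\in H$ and is empty
otherwise. Condition (b) says that $x,xy\in H$ implies $y\in H$. Condition (c) says
that $y,xy\in H$ implies $x\in H$.

There is an antipode if and only if $H$ is a group. One direction is the previous
example. For the other, invertibility of $a1.\pi.a1$ makes \eqref{eq:pi-prof}
bijective for $p=y=1$ and $q=x\in H$. So $x$ has an inverse in $M$, which lies in
$H$ by (b).

If $M$ is the free monoid on two letters, and $H$ consists of the words which do
not begin with the second letter, then (c) holds and (b) fails.
\end{example}

\begin{example}\label{ex:finset}
Let $M$ be a skeleton of the cartesian monoidal category of finite sets, let $H$
be the group of order two, and let $a=H\x-$. The Hopf map
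$(h,x,k,y)\mapsto(hk,h,x,y)$ is bijective, so (b) and (g) hold.

The counit of $a$ has a natural section, so $-\circ a$ is conservative on $\cd$.
Both $-\circ a$ and $-\bullet i$ preserve colimits. Hence $\cd_i$ is cocomplete and
$R^a_i\colon\cd_i\to\cd^a$ is conservative and cocontinuous. It is thus monadic
by Beck's theorem. By (g), the maps $\zeta_{p,i}$ identify its monad with
$-\bullet a$, so (i) holds.

By the Yoneda lemma, the components of $\hat\zeta$ have the form
\[
H^p\x H^q\x M(p\x q,x)\to H^q\x M(p\x q,H\x x).
\]
For $p=x=1$ and $q=\emptyset$ this is a map $H\to1$. So (c) fails, and $M$ is not
semi-Frobenius.
\end{example}

\begin{example}\label{ex:j}
On any map-monoidale, the functor $K$ for $a=j$ is the identity, for all
parameters. So $j$ has an antipode by Theorem~\ref{thm:summary}(2), and satisfies
(a)--(h). On the map-monoidale of Example~\ref{ex:finset} it does not satisfy (i),
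by Theorem~\ref{thm:summary}(4).
\end{example}

\subsection{Relations}

Fix a variety of universal algebras. Let $\cm$ have the algebras as objects, the
subalgebras of $A\x B$ as 1-cells $A\to B$, and a unique 2-cell $f\to g$ whenever
$g\subseteq f$. With composition of relations and the cartesian product, this is a
monoidal bicategory whose only idempotent 2-cells are identities.

Every algebra $M$ is a map-monoidale in $\cm$, where $m$ relates $(x,x)$ to $x$ and
$u$ relates the element of $I$ to every element of $M$. The right adjoints are the
converse relations. Each of $m1.1m^*$, $1m.m^*1$ and $m^*.m$ relates each $(x,x)$
to itself and nothing else, so $M$ is naturally Frobenius.

In $\cd$, the product $\circ$ is composition in diagrammatic order, $\bullet$ is
intersection, $i$ is the diagonal, $j=M\x M$, and $f^-$ is the converse of $f$. A
monoidal comonad is a preorder $a\in\cd$, and it has an antipode exactly when it is
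symmetric. A module is a $q\in\cd$ with $q\subseteq a$, and a comodule is a
$p\in\cd$ with $p\circ a\subseteq p$. The maps $\beta_{q,x}$ and $\zeta_{p,x}$ are
invertible if and only if, respectively,
\begin{equation}\label{eq:rel}
(q\circ x)\cap a\subseteq q\circ(x\cap a),\qquad
p\cap(x\circ a)\subseteq(p\cap x)\circ a .
\end{equation}

Let $M_n=\{1,\dots,n\}$ be the initial algebra in the variety of sets with $n$
constants. Its category $\cd$ consists of all reflexive relations. As
$p\cap i=i$ for all $p$, every preorder on $M_n$ satisfies (g). By
Theorem~\ref{thm:summary}(3) it also satisfies (e), (h) and (i), while it
satisfies (a), (b) or (c) only if it is symmetric.

\begin{example}\label{ex:d}
On $M_3$ let $a=i\cup\{(1,2)\}$. The only modules are $i$ and $a$. Both satisfy the
first inclusion of \eqref{eq:rel} for every reflexive $x$, so (d) holds. Take the
comodule $p=a\cup\{(3,2)\}$ and $x=i\cup\{(3,1)\}$. Then $(3,2)$ lies in
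$p\cap(x\circ a)$ but not in $(p\cap x)\circ a=a$. So (f) fails.
\end{example}

\begin{example}\label{ex:f}
On $M_3$ let $a=j\setminus\{(3,1),(3,2)\}$. The only comodules are $a$ and $j$. Both
satisfy the second inclusion of \eqref{eq:rel} for every reflexive $x$, so (f)
holds. Take the module $q=i\cup\{(1,3)\}$ and $x=i\cup\{(3,2)\}$. Then $(1,2)$ lies
in $(q\circ x)\cap a$ but not in $q\circ(x\cap a)=q$. So (d) fails.
\end{example}

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Let $X=Y=I$, and consider monoidal bicategories in which idempotent 2-cells split.
An implication between two of the conditions \cnd a--\cnd i holds
\begin{itemize}
\item for all map-monoidales if and only if it is a composite of the implications
displayed in part \textup{(1)} of Theorem~\ref{thm:summary};
\item for all well-pointed map-monoidales if and only if it is a composite of
those in parts \textup{(1)} and \textup{(2)};
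\item for all naturally Frobenius map-monoidales if and only if it is a composite
of those in parts \textup{(1)} and \textup{(3)}.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:summary} and the computations above, the conditions satisfied
in our examples are exactly the following.
\begin{center}
\begin{tabular}{lll}
Example~\ref{ex:words} (words) & well-pointed & (c)\\
Example~\ref{ex:finset} & well-pointed & (b), (f), (g), (i)\\
Example~\ref{ex:j} (finite sets) & well-pointed & all except (i)\\
Example~\ref{ex:d} & naturally Frobenius & (d), (e), (g), (h), (i)\\
Example~\ref{ex:f} & naturally Frobenius & (e), (f), (g), (h), (i)
\end{tabular}
\end{center}
For a given condition, intersect the rows which contain it, an empty intersection
being the set of all nine conditions. Using all five rows, the first three, or the
last two, one obtains precisely its consequences under (1), under (1) and (2), or
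under (1) and (3), respectively.
\end{proof}

One might still hope that some other property of the bimonoid $a$ in $\cd$ is
always equivalent to the existence of an antipode. This is impossible.

\begin{theorem}\label{thm:not-invariant}
There are naturally Frobenius map-monoidales $M$ and $M'$, in monoidal bicategories
$\cm$ and $\cm'$ in which idempotent 2-cells split, and an isomorphism of duoidal
categories $\cm(M,M)\cong\cm'(M',M')$ which takes a bimonoid without an antipode to
a bimonoid with an antipode.
\end{theorem}

\begin{proof}
Let $M=M_2$. Its reflexive relations are $i$, $\le$, $\ge$ and $j$. The relations
$\le$ and $\ge$ are transitive, their intersection is $i$, and their composite in
either order is $j$.

Let $M'=\mathbb Z/6$ in the variety of unital rings. A subring of $M'\x M'$ is an
additive subgroup containing the diagonal. So it is one of $i$, $\equiv_2$,
$\equiv_3$ and $j$, where $\equiv_d$ denotes congruence modulo $d$. The relations
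$\equiv_2$ and $\equiv_3$ are transitive. By the Chinese remainder theorem their
intersection is $i$, and their composite in either order is $j$.

In both cases, therefore, the relations form a Boolean lattice with four elements,
in which $\bullet$ is the meet and $\circ$ is the join. The lattice isomorphism
sending $\le$ to $\equiv_2$ is an isomorphism of duoidal categories, since parallel
morphisms in them are equal. The preorder $\equiv_2$ is symmetric, and $\le$ is not.
\end{proof}

In particular, the preorder $\le$ on $M_2$ satisfies all six conditions (d)--(i) and
has no antipode.

\begin{remark}
Nor can the words ``up to retracts'' be omitted in general. The finite dimensional
vector spaces over a field $k$ whose dimension is one or even form a symmetric
monoidal category. As in \cite[Section~5.1]{BL}, it is the category $\cd$ of a
well-pointed naturally Frobenius map-monoidale. The group algebra $a$ of the group
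of order two has an antipode. The Hopf module $k^3\ox a$ lies in $\cd$, but it is
not in the essential image of $K$ or of $K'$, because $\cd$ has no object of
dimension three.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC}
M.~Aguiar and S.~U. Chase,
Generalized Hopf modules for bimonads,
arXiv:1212.3539.

\bibitem{AM}
M.~Aguiar and S.~Mahajan,
{\em Monoidal functors, species and Hopf algebras},
CRM Monograph Series 29, American Mathematical Society, 2010.

\bibitem{ABCS}
A.~Ardizzoni, L.~Bottegoni, A.~Cigoli and A.~Sciandra,
Protomodularity of cocommutative Hopf monoids in duoidal categories and
quasitriangular Hopf algebras,
arXiv:2607.25512.

\bibitem{BCZ}
G.~B\"ohm, Y.~Chen and L.~Zhang,
On Hopf monoids in duoidal categories,
{\em J. Algebra} 394 (2013), 139--172.

\bibitem{BL}
G.~B\"ohm and S.~Lack,
Hopf comonads on naturally Frobenius map-monoidales,
{\em J. Pure Appl. Algebra} 220 (2016), 2177--2213; arXiv:1411.5788.

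\bibitem{BLV}
A.~Brugui\`eres, S.~Lack and A.~Virelizier,
Hopf monads on monoidal categories,
{\em Adv. Math.} 227 (2011), 745--800.

\bibitem{BV}
A.~Brugui\`eres and A.~Virelizier,
Hopf monads,
{\em Adv. Math.} 215 (2007), 679--733.

\bibitem{Chen}
X.-W. Chen,
A note on separable functors and monads,
arXiv:1403.1332.

\bibitem{CLS}
D.~Chikhladze, S.~Lack and R.~Street,
Hopf monoidal comonads,
{\em Theory Appl. Categ.} 24 (2010), 554--563.

\bibitem{GPS}
R.~Gordon, A.~J. Power and R.~Street,
Coherence for tricategories,
{\em Mem. Amer. Math. Soc.} 117 (1995), no.~558.

\bibitem{LF}
I.~L. L\'opez Franco,
Formal Hopf algebra theory I: Hopf modules for pseudomonoids,
{\em J. Pure Appl. Algebra} 213 (2009), 1046--1063; see also arXiv:0710.3853.

\bibitem{MW}
B.~Mesablishvili and R.~Wisbauer,
Galois functors and generalised Hopf modules,
arXiv:1302.1729.

\bibitem{Street}
R.~Street,
Monoidal categories in, and linking, geometry and algebra,
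{\em Bull. Belg. Math. Soc. Simon Stevin} 19 (2012), 769--821.

\end{thebibliography}

\end{document}
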